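\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Non-Abelian Topological Superfluid of Lattice Fermi Gases
at Zero Zeeman Field, beyond Mean-Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spin-dependent optical lattice can support a non-Abelian s-wave
superfluid with a Zeeman field smaller than the pairing gap. This
prediction, like its later zero-field versions, rests on mean-field
theory. We prove a zero-field version for the exact ground states of
a two-dimensional number-conserving Hamiltonian. The interaction
moves on-site singlet pairs and decays exponentially, with a large
but finite range $R$. In an explicit family of lattices, every
translation-invariant pure phase breaks the $U(1)$ symmetry. Its
exact one-body density matrix lies within $O(\sqrt{\ln R}/R)$ of the
mean-field one, uniformly in momentum, and has odd TKNN number.
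Normal, phase-separated and FFLO ground states are excluded. Any
fixed local protocol that creates and braids vortices gives the
mean-field outcome to the same accuracy.
\end{abstract}

\textbf{PACS} number(s): 67.85.Lm, 03.65.Vf, 74.20.-z

\section{Introduction}

In a two-dimensional superfluid with odd TKNN number \cite{TKNN},
Bogoliubov--de Gennes (BdG) theory places an unpaired Majorana mode
in each vortex, and the vortices obey non-Abelian statistics
\cite{read,ivanov,kitaev}. Cold Fermi gases can form such a
topological superfluid (TS) from s-wave pairing, spin-orbit coupling
(SOC) and a Zeeman field $\Gamma$ that exceeds the pairing gap
$\Delta$ \cite{zhang,sato}.

Huang, Yang and Wan \cite{huang} found that an anisotropic,
spin-dependent lattice allows $\Gamma<\Delta$, and tested the
stability of this phase numerically among uniform mean-field states.
Their field cannot be removed. At $\Gamma=0$ their model is invariant
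under a quarter turn combined with time reversal, which forces the
TKNN number to vanish, so the bulk gap of their TS is at most
$\Gamma$. Ghorashi, Hughes and Cano \cite{ghorashi} showed for
altermagnets that breaking this symmetry gives an odd TKNN number at
zero field, with a prescribed $\Delta$. Self-consistent mean-field
calculations for altermagnetic heterostructures have followed
\cite{liudeng}.

An isolated gas, however, conserves particle number, and its pairing
field has gapless quantum fluctuations. Rigorous results on
number-conserving TS concern wires \cite{levin}, momentum-space
pairing models \cite{lapa}, and parent Hamiltonians built to have a
chosen BCS state, such as $p_x+ip_y$, as ground state \cite{wang}.
Superfluid order has been proved for pair hopping in dimension
$d\ge3$ \cite{koma} and for the strongly attractive half-filled
Hubbard model \cite{neel}, without a topological statement. Kac-limit
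theorems \cite{bru} describe the limit of infinite interaction range
and give no long-range order at finite range. We know of no earlier
proof that a short-range s-wave interaction produces a
two-dimensional superfluid with odd TKNN number, with or without a
Zeeman field.

This paper gives such a proof, for $\Gamma=0$ and also for the phase
of \cite{huang} at arbitrarily small $\Gamma/\Delta$. We use
reflection positivity \cite{DLS,FILS,KLS} in its fermionic form
\cite{lieb,MN}, and the idea that infrared bounds force a spread-out
model to follow mean-field theory \cite{BCC}. We add three steps.
First, a chiral lattice is reflection positive when its SOC is at
least as strong as its spin-dependent hopping. Second, the infrared
bound holds as an operator inequality, so it applies to every
translation-invariant ground state. Third, the Pauli principle turns
a local bound on pairing fluctuations into a bound uniform in
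momentum, which is what a TKNN number requires.

Section 2 introduces the model, computes its BdG phase diagram and
states the main result. Section 3 solves the gap equation and proves
that the exact ground states have nearly this pairing gap. Section 4
derives their TKNN number and treats vortices. Section 5 concludes.

\section{Hamiltonian and Topological Phases}

We consider fermions $a_i=(a_{i\uparrow},a_{i\downarrow})^T$ on the
square lattice. Let $b_i=a_{i\downarrow}a_{i\uparrow}=S_i^x-iS_i^y$,
with $S_i=(S_i^x,S_i^y)$ Hermitian. The Hamiltonian is
\begin{equation}
H=T-\sum_{ij}K_{ij}\,S_i\cdot S_j,\qquad
T=\sum_k a_k^\dagger h(k)a_k, \label{H}
\end{equation}
where
\begin{align}
h(k)&=2J(\sigma_x\sin k_y-\sigma_y\sin k_x)+m(k)\sigma_z,\nonumber\\
m(k)&=-2t(\cos k_x-\cos k_y)-4t'\cos k_x\cos k_y-\Gamma. \label{h}
\end{align}
For $t'=0$ this is the lattice of \cite{huang} with $t_a=-t_b=t$ and
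$\mu=0$. Opposite hopping signs for the two spins occur in optical
Raman lattices \cite{liu}. The diagonal hopping $t'$ breaks the
quarter-turn symmetry described above. Throughout we assume $J>0$ and
\begin{equation}
J\ge |t|+2|t'|. \label{cone}
\end{equation}

The kernel $K$ has the Fourier transform
\begin{equation}
\hat K(q)=\frac{U}{1+R^2\epsilon_q},\qquad
\epsilon_q=4-2\cos q_x-2\cos q_y,\qquad U>0. \label{K}
\end{equation}
This is the static propagator of a mobile closed-channel molecule.
The terms with $i\ne j$ in (\ref{H}) sum to
$-\sum_{i\ne j}K_{ij}b_i^\dagger b_j$, and $R=0$ is the attractive
Hubbard model. We take $R\ge2$ and put
$\varepsilon=\sqrt{\ln R}/R$. The letter $C$ denotes constants
independent of $R$, and $\int_k$ is the Brillouin-zone average. The
kernel decays exponentially and satisfies
\begin{equation}
0\le K_{ij}\le K_0:=K_{ii}\le C\varepsilon^2,\qquad \sum_jK_{ij}=U.
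\label{Kb}
\end{equation}
Thus $H=\sum_ZH_Z$, where each $H_Z$ is even and acts on one or two
sites, and $\sum_{Z\ni i}\|H_Z\|\le g$ with $g$ independent of $R$.

The uniform mean-field theory is the same for all $R$. With
$\psi_i=(a_{i\uparrow},a_{i\downarrow},a_{i\downarrow}^\dagger,
-a_{i\uparrow}^\dagger)^T$ we have
$T-2\Delta\sum_iS_i^x=\frac12\sum_k\psi_k^\dagger M(k)\psi_k$, where
\begin{equation}
M(k)=2J\tau_z(\sigma_x\sin k_y-\sigma_y\sin k_x)
+m(k)\sigma_z-\Delta\tau_x. \label{M}
\end{equation}
Since $\tau_x\sigma_z$ commutes with $M$, the matrix splits, as in
\cite{qi}, into two copies of $h(k)$ with $m$ replaced by
$m\pm\Delta$. The energies are
\[
E_\pm=\sqrt{p^2+(m\pm\Delta)^2},\qquad
p=2J\sqrt{\sin^2k_x+\sin^2k_y}.
\]
By (\ref{cone}), $E_\pm^2$ is concave in $\cos k_x$ and in $\cos k_y$
separately. Its minimum is therefore attained at one of the momenta
$k^*=(0,0),(\pi,\pi),(\pi,0),(0,\pi)$. Write $m_*=m(k^*)$. Each block
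has the two-band Chern number
$-\frac12\sum_{k^*}\cos k_x^*\cos k_y^*\,\mathrm{sgn}(m_*\pm\Delta)$,
the overall sign being a choice of orientation. The bulk gap and the
TKNN number are then
\begin{equation}
E_g=\min_{k^*}\big||m_*|-\Delta\big|,\qquad
I_{TKNN}=-\sum_{|m_*|>\Delta}\cos k_x^*\cos k_y^*\,\mathrm{sgn}\,m_*.
\label{I}
\end{equation}
For $t>0$ this gives the following non-Abelian phases.
\begin{center}
\begin{tabular}{lllc}
Parameters & Values of $m_*$ & Window & $I_{TKNN}$\\ \hline
(a) $\Gamma=0$, $t'=t/2$ & $-2t,-2t,6t,-2t$ & $2t<\Delta<6t$ & $1$\\
(b) $\Gamma=0$, $t'=t$ & $-4t,-4t,8t,0$ & $0<\Delta<4t$ & $3$\\
(c) $t'=0$, $0<\Gamma<2t$ & $-\Gamma,-\Gamma,\pm4t-\Gamma$ &
$|\Delta-4t|<\Gamma$ & $-1$
\end{tabular}
\end{center}
Phase (c) is that of \cite{huang}. In (a) the bulk gap reaches
$\Delta/2$, and in (b) it equals $\Delta$ for $\Delta\le2t$.

The mean-field energy per site at pairing amplitude $z\ge0$ is
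\[
\mathcal E(z)=\frac{z^2}{U}-\mathcal G(z),\qquad
\mathcal G(z)=\frac12\sum_\pm\int_k\sqrt{p^2+(z\pm m)^2}.
\]
We call $\Delta>0$ \emph{stable} if, for some $c>0$,
\begin{equation}
\mathcal E(z)-\mathcal E(\Delta)\ge c\,(z-\Delta)^2
\quad\text{for all } z\ge0. \label{S}
\end{equation}

We now turn to the exact problem on the infinite lattice, using
standard notions \cite{BR}. A state $\omega$ is a ground state if
$\omega(A^\dagger[H,A])\ge0$ for all local $A$. It is represented by
a vector $\Omega$ and a Hamiltonian $\hat H\ge0$ with
$\hat HA\Omega=[H,A]\Omega$. A \emph{pure phase} is an extremal
translation-invariant ground state. Pure phases exist, every
translation-invariant ground state is a mixture of them, and in a
pure phase the space average of $S_i$ does not fluctuate.

For $f\in\ell^2(\mathbb Z^2;\mathbb C^4)$ let
$\psi(f)=\sum_if_i^\dagger\psi_i$, so that
$\{\psi(f),\psi(f)^\dagger\}=\|f\|^2$. The exact one-body density
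matrix $0\le\rho\le1$ is defined by
$\langle f,\rho f\rangle=\omega(\psi(f)^\dagger\psi(f))$. In a pure
phase it is a $4\times4$ matrix function $\rho(k)$. In BdG theory it
is the projector $P(k)$ on the negative energies of $M(k)$.

Suppose that $\rho(k)$ lies at uniform distance less than $1/2$ from
a continuous family of projectors. We define the TKNN number of
$\omega$ as the Chern number of that family. Two such families are at
distance less than $1$ and hence homotopic, so the number depends on
$\omega$ alone. For continuous $\rho(k)$ it is the usual Chern number
of the bands with occupation above $1/2$ \cite{bardyn}.

\medskip\noindent\textbf{Main result.}
\emph{Assume (\ref{cone}), (\ref{S}) and $E_g>0$. For every $R\ge2$,
every pure phase of (\ref{H}) satisfies, after a global $U(1)$
rotation,}
\begin{gather}
|U\omega(b_i)-\Delta|\le C\varepsilon,\qquad
\lim_{|i-j|\to\infty}\omega(b_i^\dagger b_j)=|\omega(b_0)|^2,
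\label{R1}\\
\|\rho(k)-P(k)\|\le C\varepsilon\quad\text{for almost every }k,
\label{R2}\\
\|\hat H\psi(f)^\dagger\Omega-\psi(Mf)^\dagger\Omega\|
\le C\varepsilon\|f\|\quad\text{for all }f. \label{R3}
\end{gather}
\emph{Hence, for all $R$ above a finite $R_0$, every pure phase is a
superfluid with TKNN number (\ref{I}). For each $\Delta$ in the
windows (a), (b), (c), the assumptions hold for all sufficiently
large $J$, with $U=2\Delta/\mathcal G'(\Delta)$.}
\medskip

Equation (\ref{R3}) says that a BdG quasiparticle keeps its energy in
the exact spectrum, with root-mean-square error $O(\varepsilon)$.

\section{Self-Consistent Pairing Gap and Its Stability}

\subsection{The gap equation}

Fix $t,t',\Gamma$ and $\Delta>\min|m_*|$. This inequality holds in
(a), (b) and (c). We prove (\ref{S}) for large $J$; in this
subsection constants are independent of $J$. Put
$\Lambda(z)=\mathcal G'(z)/2z>0$ and $U=1/\Lambda(\Delta)$, so that
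\begin{equation}
\mathcal E'(z)=2z[\Lambda(\Delta)-\Lambda(z)]. \label{Ep}
\end{equation}
The function $\mathcal G$ is even, and it is $C^2$ because $1/p$ is
integrable. With $u=z\pm m(k)$,
\begin{equation}
\Lambda'(z)=\frac1{2z^2}\int_0^z x\,\mathcal G'''(x)\,dx,\qquad
\mathcal G'''(z)=-\frac32\sum_\pm\int_k\frac{p^2u}{(p^2+u^2)^{5/2}}.
\label{G3}
\end{equation}

In the quarter of the zone nearest to $k^*$, $p$ is comparable to
$J|k-k^*|$, and $|m(k)-m_*|\le Cp^2/J^2\le p/2$ for large $J$. With
$u_*=z\pm m_*$, the modulus of the last integrand is therefore at
most
\[
\frac{C|u_*|}{(p^2+u_*^2)^{3/2}}+\frac{C}{J^2p}.
\]
These terms integrate to $O(J^{-2})$ and $O(J^{-3})$, uniformly in
$z$, which also justifies (\ref{G3}). Now rescale $k-k^*$ by $2J$ and
use $\int_0^\infty p^3(1+p^2)^{-5/2}dp=2/3$. Dominated convergence
gives $4J^2\mathcal G'''(z)\to-\pi^{-1}\#\{k^*:|m_*|<z\}$ for
$z\ne|m_*|$. Consequently
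\begin{equation}
4J^2\Lambda'(z)\longrightarrow
-\frac1{4\pi}\sum_{|m_*|<z}\Big(1-\frac{m_*^2}{z^2}\Big)
\qquad(J\to\infty), \label{lim}
\end{equation}
boundedly and locally uniformly in $z>0$.

Choose $z_1\in(\min|m_*|,\Delta)$ and
$z_2>\max(\Delta,\max_k|m(k)|)$. For large $J$, (\ref{lim}) gives
$\Lambda'<0$ on $[z_1,z_2]$. This persists for $z>z_2$, where
$\mathcal G'''<0$. Integrating (\ref{lim}) also gives
$\Lambda(z)>\Lambda(\Delta)$ for all $z\le z_1$. By (\ref{Ep}),
$\Delta$ is the unique minimizer of $\mathcal E$, and
$\mathcal E''(\Delta)>0$. Since $\mathcal E$ grows quadratically,
(\ref{S}) follows.

\subsection{Reflection positivity}

From now on all parameters except $R$ are fixed. Let $H_L$ be
(\ref{H}) on an $L\times L$ torus, with $L$ even, antiperiodic
fermions and periodized $K$. Let $E_L$ be its lowest eigenvalue. Put
$D=U-K\ge0$; its null space consists of the constants. For real
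two-component $\eta_i$ define
\[
H(\eta)=T-U\sum_i|S_i|^2
+\sum_{ij}D_{ij}(S_i-\eta_i)\cdot(S_j-\eta_j),
\]
with lowest eigenvalue $E(\eta)$. We prove $E(\eta)\ge E_L$, that is,
\begin{equation}
H_L-E_L\ \ge\ \sum_{ij}D_{ij}\,(2S_i-\eta_i)\cdot\eta_j. \label{GD}
\end{equation}

Collect the fermions of column $x$ into a vector $a_x$. Then
\[
T=\sum_x\big[a_x^\dagger h_0a_x
+(a_x^\dagger h_1a_{x+1}+\mathrm{H.c.})\big],
\]
where $h_0=2J\sigma_x\sin k_y+(2t\cos k_y-\Gamma)\sigma_z$ and
\begin{equation}
h_1=Qv,\qquad v=i\sigma_y,\qquad Q=J+(t+2t'\cos k_y)\sigma_x.
\label{Q}
\end{equation}
We use three properties: $Q\ge0$ by (\ref{cone}), $v\in SU(2)$, and
$vh_nv^\dagger=-h_n^\dagger$ for $n=0,1$. They also hold for rows,
with $v=-i\sigma_x$ and $Q=J-(t-2t'\cos k_x)\sigma_y$.

Let $\theta$ be the reflection $x\mapsto1-x$, with left half
$-L/2<x\le0$. We place the antiperiodic sign on the second cut. This
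is allowed because $a_i\to-a_i$ leaves $S_i$ unchanged. Let $d_x$ be
fermion operators for the left half, given by real matrices, and let
$\Pi$ be their parity. The fermions of the torus are represented,
component by component, by
\[
a_x=\Pi d_x\otimes1,\qquad va_{1-x}=-\Pi\otimes d_x^\dagger
\qquad(-L/2<x\le0).
\]
A bar will denote complex conjugation of matrix elements. From
$vh_nv^\dagger=-h_n^\dagger$ and $\mathrm{tr}\,h_0=0$ we get
$a_{1-x}^\dagger h_na_{1-x'}=1\otimes d_{x'}^\dagger\bar h_nd_x$.
So the right half of $T$ is the conjugate of its left half. From
$\det v=1$ we get $b_{\theta i}=1\otimes b_i^\dagger$, where
$b_i=-d_{i\downarrow}d_{i\uparrow}$ is real. Hence
$S_{\theta i}=1\otimes\bar S_i$.

The hopping across the first cut is
\[
-\sum_{ll'}Q_{ll'}\,d_{0l}^\dagger\otimes d_{0l'}^\dagger
+\mathrm{H.c.}
\]
Across the second cut it has the same form, with $vQv^\dagger\ge0$ in
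place of $Q$. The interaction between the halves is
\[
-2\sum_{\alpha}\sum_{i,j\ \mathrm{left}}K_{i,\theta j}\,
(S_i^\alpha-\eta_i^\alpha)\otimes
\overline{(S_j^\alpha-\eta_{\theta j}^\alpha)}.
\]
The real matrix $K_{i,\theta j}$ is positive semidefinite, since at
fixed $q_y$ it is a positive multiple of
$\beta^{1-x-x'}+\beta^{L-1+x+x'}$ with $0<\beta<1$. Diagonalizing
these positive matrices gives
\[
H(\eta)=F\otimes1+1\otimes\bar F'-\sum_nX_n\otimes\bar X_n'.
\]
Here $F$ and $X_n$ depend only on the left values of $\eta$, and the
primed operators are the same functions of the reflected right
values.

We now follow \cite{KLS}. Write a normalized ground state as a matrix
$W$, and let $W_1=(WW^\dagger)^{1/2}$, $W_2=(W^\dagger W)^{1/2}$. The
singular value decomposition and the Cauchy--Schwarz inequality give
\[
2|\mathrm{tr}\,W^\dagger XWX'^\dagger|\le
\mathrm{tr}\,W_1XW_1X^\dagger+\mathrm{tr}\,W_2X'W_2X'^\dagger.
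\]
Using $W_1$ and $W_2$ as trial states, we find
$2E(\eta)\ge E(\eta^{(1)})+E(\eta^{(2)})$. Here $\eta^{(1)}$ and
$\eta^{(2)}$ are the symmetric extensions of the two halves of
$\eta$.

The function $E(\eta)$ has a minimizer, because it is continuous and
grows quadratically modulo constants. Choose one with the fewest
nearest-neighbor bonds on which $\eta_i\ne\eta_j$. If there is such a
bond, reflect across it. Both extensions are then minimizers, and one
has fewer such bonds, a contradiction. So a constant minimizes $E$,
and (\ref{GD}) follows.

\subsection{An infrared bound for every pure phase}

Fix $\alpha\in\{x,y\}$. Let $e_n$ be the real orthonormal basis of
sine and cosine waves, with momenta $q_n$ and $De_n=D_ne_n$. The
Hermitian operators $O_n=\sum_ie_n(i)S_i^\alpha$ commute with one
another. Since $\|S_i^\alpha\|=1/2$,
\begin{equation}
\|[O_n,[O_n,H_L]]\|\le
\sum_Z\|H_Z\|\Big(\sum_{i\in Z}|e_n(i)|\Big)^2\le2g. \label{dc}
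\end{equation}
We claim that, for any numbers $0\le\kappa_n\le1$,
\begin{equation}
H_L-E_L\ \ge\ \sum_n\kappa_n\big(D_nO_n^2-\sqrt{gD_n}\big).
\label{IR}
\end{equation}

The idea is to measure $O_n$ weakly and to choose $\eta$ in
(\ref{GD}) according to the outcome. Omit the modes with
$\kappa_nD_n=0$. For $\lambda_n>0$ and real $y_n$ put
\[
\mathcal F(y)=\prod_n(2\pi)^{-1/4}e^{-(y_n-\lambda_nO_n)^2/4}.
\]
In a joint eigenbasis of the $O_n$, Gaussian integration gives
\begin{gather*}
\int\mathcal F^2dy=1,\qquad
\int y_n\mathcal F^2dy=\lambda_nO_n,\qquad
\int y_n^2\mathcal F^2dy=1+\lambda_n^2O_n^2,\\
\int\mathcal FH_L\mathcal F\,dy=e^{-\mathcal L}H_L,\qquad
\mathcal L=\frac18\sum_n\lambda_n^2\,[O_n,[O_n,\,\cdot\,]].
\end{gather*}
Each $e^{-s\mathcal L}$ with $s\ge0$ has such an integral
representation, so it does not increase norms. With (\ref{dc}),
\[
\|e^{-\mathcal L}H_L-H_L\|\le\|\mathcal LH_L\|
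\le\frac g4\sum_n\lambda_n^2.
\]
In (\ref{GD}) take $\eta^\alpha=\sum_n(\kappa_ny_n/\lambda_n)e_n$ and
set the other component to zero. Multiply by $\mathcal F(y)$ on both
sides and integrate over $y$. The result is
\[
H_L-E_L+\frac g4\sum_n\lambda_n^2\ \ge\
\sum_nD_n\Big[(2\kappa_n-\kappa_n^2)O_n^2
-\frac{\kappa_n^2}{\lambda_n^2}\Big].
\]
The choice $\lambda_n^2=2\kappa_n\sqrt{D_n/g}$ proves (\ref{IR}).

Next let $\omega$ be a ground state of the infinite system, and
regard $H_L$ as an operator in an $L\times L$ box. At fixed $R$, the
terms of $H$ that meet the box differ from $H_L$ by $O(L)$ in norm.
Let $A_l=|0\rangle\langle l|$, where $|0\rangle$ is a ground state of
$H_L$ and $|l\rangle$ runs over an orthonormal basis for the box.
Then $\sum_lA_l^\dagger A_l=1$, and summing
$\omega(A_l^\dagger[H,A_l])\ge0$ gives
\begin{equation}
\omega(H_L)\le E_L+O(L). \label{box}
\end{equation}

If $\omega$ is translation invariant, write
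$\omega(S_i^\alpha S_j^\alpha)=\int e^{iq\cdot(i-j)}d\nu_\alpha(q)$,
with $\nu_\alpha$ an even positive measure. In (\ref{IR}) take
$\kappa_n=\kappa(q_n)$, with $\kappa$ smooth and even. Apply
$\omega$, use (\ref{box}), divide by $L^2$ and let $L\to\infty$. This
gives $\int\kappa\hat D\,d\nu_\alpha\le\int_q\kappa(g\hat D)^{1/2}$.
Since $\kappa$ is arbitrary,
\begin{equation}
d\nu_\alpha(q)\le\sqrt{g/\hat D(q)}\ \frac{d^2q}{(2\pi)^2}
\qquad(q\ne0). \label{nu}
\end{equation}

This excludes FFLO order. A periodic ground state with nonconstant
$\omega(b_i)$, averaged over translations, would give some
$\nu_\alpha$ an atom at $q\ne0$. In a pure phase the atom at $q=0$ is
$\omega(S_0^\alpha)^2$. The vectors
$(S_i^\alpha-\omega(S_0^\alpha))\Omega$ then have absolutely
continuous momentum distributions, so they tend weakly to zero as
$|i|\to\infty$. This proves the second part of (\ref{R1}).

\subsection{The exact pairing gap}

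Let $\omega$ be a pure phase, rotated so that $z=U\omega(b_0)\ge0$.
Its energy per site is $e=e_T-z^2/U-w$, where $e_T$ is the kinetic
energy per site and, by (\ref{nu}),
\begin{equation}
w=\sum_\alpha\int_{q\ne0}\hat K\,d\nu_\alpha
\le\int_q\frac{2\sqrt{gU}}{\sqrt{R^2\epsilon_q(1+R^2\epsilon_q)}}
\le C\varepsilon^2. \label{w}
\end{equation}
The quadratic operator $T-2z\sum_iS_i^x$ has ground-state energy
$-\mathcal G(z)$ per site. Hence $e_T-2z^2/U\ge-\mathcal G(z)$, and
$e\ge\mathcal E(z)-w$.

For an upper bound, positivity of the matrix $K$ gives
\[
H_L\le T-2\Delta\sum_iS_i^x+L^2\Delta^2/U.
\]
With (\ref{box}) this yields $e\le\mathcal E(\Delta)$. By (\ref{S}),
$c(z-\Delta)^2\le w$, which completes the proof of (\ref{R1}). As
this holds for every pure phase, no normal phase can coexist with the
superfluid at large $R$.

The deviation of the local pairing field from its mean-field value is
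$\phi_i=\sum_jK_{ij}S_j-(\Delta,0)$. Since $\hat K^2\le U\hat K$,
\begin{equation}
\omega(|\phi_i|^2)=(z-\Delta)^2
+\sum_\alpha\int_{q\ne0}\hat K^2d\nu_\alpha
\le(c^{-1}+U)\,w\le C\varepsilon^2. \label{phi}
\end{equation}

\section{Exact TKNN Number and Vortices}

An energy estimate controls $\rho(k)-P(k)$ only on average over $k$,
and a small region of the zone can change a Chern number. We
therefore use the equation of motion. From
$[\psi_i,S_j^\alpha]=\frac12\delta_{ij}\tau_\alpha\psi_i$ we obtain
\begin{equation}
[\psi(f),H]=\psi(Mf)-r(f),\qquad
r(f)=\frac12\sum_{i,\alpha}
\{\phi_i^\alpha,f_i^\dagger\tau_\alpha\psi_i\}. \label{eom}
\end{equation}
For a unit vector $\Psi$ let
$\delta(\Psi)=\sup_{i,\alpha}\|\phi_i^\alpha\Psi\|$. We show that
\begin{equation}
\|r(f)\Psi\|+\|r(f)^\dagger\Psi\|
\le C\,[\delta(\Psi)+\varepsilon]\,\|f\|. \label{pauli}
\end{equation}
It suffices to treat finitely supported $f$. Since $\delta(\Psi)\le
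C$ for all $\Psi$, both (\ref{eom}) and (\ref{pauli}) then extend to
$\ell^2$.

Fix $\alpha$, and put $\chi_i=f_i^\dagger\tau_\alpha\psi_i$ and
$\varphi_i=\phi_i^\alpha-K_0S_i^\alpha$. The $\varphi_i$ commute with
one another, and $\varphi_i$ commutes with all operators at site $i$.
The $\alpha$ part of $r(f)$ is
\[
r'+\frac{K_0}2\sum_i\{S_i^\alpha,\chi_i\},\qquad
r'=\sum_i\varphi_i\chi_i.
\]
Odd operators $Y_i$ on different sites anticommute, so
$\|\sum_iY_i\|^2\le2\sum_i\|Y_i\|^2$. The second term thus has norm
at most $K_0\|f\|$.

For $r'$, let
$\zeta_i=[\chi_i,S_i^\alpha]=\frac12f_i^\dagger\psi_i$. When $i\ne j$
we have $[\chi_i,\varphi_j]=K_{ij}\zeta_i$ and
$[\chi_i^\dagger,\varphi_j]=-K_{ij}\zeta_i^\dagger$. Therefore
\begin{equation}
\{r',r'^\dagger\}=\sum_i|f_i|^2\varphi_i^2
+\sum_i\varphi_i(\zeta_i\xi_i^\dagger-\zeta_i^\dagger\xi_i),\qquad
\xi_i=\sum_{j\ne i}K_{ij}\chi_j. \label{anti}
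\end{equation}
Here $\|\zeta_i\|\le|f_i|/2$. The anticommutation relations and
(\ref{Kb}) give
\[
\sum_i\|\xi_i\|^2\le\sum_{ij}K_{ij}^2|f_j|^2\le UK_0\|f\|^2.
\]
With $\delta'=\delta(\Psi)+K_0/2$, the expectation of (\ref{anti}) in
$\Psi$ is at most $(\delta'^2+\delta'\sqrt{UK_0})\|f\|^2$. This
proves (\ref{pauli}).

In a pure phase, $\delta(\Omega)\le C\varepsilon$ by (\ref{phi}). The
adjoint of (\ref{eom}), applied to $\Omega$, then gives (\ref{R3}).
Equation (\ref{eom}) itself gives
$\hat H\psi(f)\Omega+\psi(Mf)\Omega=r(f)\Omega$. Suppose $Pf=0$, so
that $\|e^{-sM}f\|\le e^{-sE_g}\|f\|$. Differentiating
$e^{-s\hat H}\psi(e^{-sM}f)\Omega$ and using $\hat H\ge0$, we find
\begin{equation}
\psi(f)\Omega=\int_0^\infty e^{-s\hat H}\,r(e^{-sM}f)\,\Omega\,ds,
\qquad \|\psi(f)\Omega\|\le\frac{C\varepsilon}{E_g}\|f\|.
\label{syl}
\end{equation}
No gap of $\hat H$ is needed, so gapless phonons do no harm.

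Particle-hole symmetry gives $\psi(f)^\dagger=\psi(\Xi f)$, where
$\Xi$ is antiunitary and anticommutes with $M$. So the same bound
holds for $\psi(f)^\dagger\Omega$ when $Pf=f$. The two bounds say
that $\rho^{1/2}(1-P)$ and $(1-\rho)^{1/2}P$ have norm at most
$C\varepsilon$. Since
\begin{equation}
\rho-P=\rho(1-P)-(1-\rho)P, \label{split}
\end{equation}
we obtain (\ref{R2}). This completes the proof of the main result.

Finally we consider vortices and edges. Start in a pure phase and
evolve with $H+V(s)$ for $0\le s\le s_0$. Here $V(s)$ is a Hermitian
one-body term, piecewise continuous in $s$ and supported in a fixed
finite set $\Sigma$. Let $\Omega_s$ be the exact state and $\rho_s$
its density matrix. Let $P_s$ be the evolution of $P$ under the BdG
matrix $M_s$ of $T+V(s)$, with $\Delta$ held constant. We show that
\begin{equation}
\|\rho_s-P_s\|\le C'\varepsilon\qquad(0\le s\le s_0), \label{dyn}
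\end{equation}
where $C'$ depends on the protocol but not on $R$.

Write $A^{(s)}=e^{i\hat Hs}Ae^{-i\hat Hs}$. Then
$\Omega_s=\mathcal W_s\Omega$, where $\mathcal W_s$ is the
time-ordered exponential of $-i\int_0^sV(s')^{(s'-s)}ds'$. For even
$A$ supported in $\Sigma$, the Lieb--Robinson series \cite{NSY},
summed over the final site, gives
\[
\sum_j\|[S_j^\alpha,A^{(s)}]\|\le|\Sigma|\,\|A\|\,e^{4g|s|}.
\]
Since $K_{ij}\le K_0$, it follows that
$\|[\phi_i^\alpha,\mathcal W_s]\|\le C'K_0$. Hence
$\delta(\Omega_s)\le C'\varepsilon$.

Let $\mathcal U_s$ be the exact propagator, and let $f_s$ solve
$i\dot f_s=M_sf_s$. By (\ref{eom}),
\[
\frac d{ds}\,\mathcal U_s^\dagger\psi(f_s)\Omega_s
=i\,\mathcal U_s^\dagger\,r(f_s)\Omega_s.
\]
If $Pf_0=0$, then (\ref{pauli}) and (\ref{syl}) give
$\|\psi(f_s)\Omega_s\|\le C'\varepsilon\|f_s\|$. Particle-hole
symmetry and (\ref{split}) now give (\ref{dyn}).

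Switching off the hopping across a closed curve creates an edge.
Reversing its sign across an open path puts a flux $\pi$ at each end;
these are vortices in the gauge where $\Delta$ is constant. Both
operations have the form $V(s)$. For odd $I_{TKNN}$, BdG theory binds
a Majorana mode $\gamma_n$ to each vortex and predicts non-Abelian
braiding for slow motion at large separation \cite{ivanov,kitaev}.
The fusion outcome of two vortices is measured by
$i\gamma_1\gamma_2$, whose expectation is a matrix element of
$\rho_s$. So for any fixed braiding protocol, the exact gas
reproduces the BdG fusion probabilities of each vortex pair up to
$O(\varepsilon)$.

\section{Conclusions}

We have proved that a number-conserving Fermi gas with SOC,
spin-dependent hopping and an exponentially decaying s-wave
interaction is a superfluid with odd TKNN number at zero Zeeman
field. The result holds for every pure phase of the infinite system
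and includes all quantum fluctuations. It also establishes the phase
of \cite{huang} beyond mean-field theory, for arbitrarily small
$\Gamma/\Delta$.

The proof needs $\mu=0$, opposite hopping signs for the two spins and
condition (\ref{cone}). It also needs a large range $R$, whose
threshold we have not evaluated, so the contact interaction remains
open. The TKNN number is that of the exact one-body density matrix.
We have not proved a strict gap for all fermionic excitations, nor
exactly quantized braiding at fixed $R$.

\end{document}
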